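\documentclass[conference]{IEEEtran}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\F}{{\mathbb F}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\SSS}{{\mathcal S}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\Bf}{{\mathfrak B}}
\newcommand{\head}[1]{\par\vspace{1ex}\noindent\textbf{#1}.}
\newcommand{\pf}{\par\vspace{1ex}\noindent\textit{Proof}: }
\newcommand{\qed}{\hspace*{\fill}$\square$\par\vspace{1ex}}

\begin{document}

\title{Local Reducibility and Minimality of \\ Linear Codes on Graphs with Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a cycle-free graph, minimality of a linear realization is known to be equivalent to trimness and properness. We ask what replaces this test when the graph has cycles.

For any edge of any finite graph, a rank formula gives the least state dimension that can be reached by replacing the two incident constraint codes. Rank inequalities describe all state profiles that can be reached along a chain of any length, and all state profiles of a code on a cactus (a graph whose cycles are edge-disjoint). No hypothesis on the code or the realization is needed. On cacti with cycles of bounded length, minimality is decidable in polynomial time.

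Neither restriction can be dropped unless P = NP. Over every finite field, minimality is coNP-complete for tail-biting trellises with scalar symbols, and also on a fixed graph with eight vertices. Every graph that is not a cactus has a subdivision on which it is coNP-complete.
\end{abstract}

\section{Introduction}

Forney and Gluesing-Luerssen \cite{FGL12,FGL13} proved that a linear realization on a finite cycle-free graph is minimal precisely when all its constraint codes are trim and proper. On a general graph they showed that a failure of trimness, properness, observability or controllability permits a local reduction. These four tests do not detect every local reduction.

The closest later work concerns tail-biting trellises. In \cite{GLF12,GLF13}, irreducibility on an interval is characterized by observability and controllability of the complementary fragment, provided that the interval is shorter than the minimum span lengths of the code and its dual. (Irreducibility there also excludes nonisomorphic replacements of equal size.) Those papers leave open the cases of longer intervals and of general graphs, and ask for a characterization of minimality. Koetter and Vardy \cite{KV03} had confined the minimal trellises to a class of product trellises, and Forney \cite{F14} developed a general theory of fragments.

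In this paper we first give a necessary and sufficient condition for local reducibility on every finite graph (Theorem~2). It follows from a description of all possible reductions along a chain of constraint codes (Theorem~1), which for tail-biting trellises decides strict reducibility on intervals of every length. We then extend the minimality theorem from trees to cacti (Theorem~3), and to fragments of cactus shape in arbitrary graphs (Theorem~4).

We go on to show that cacti are the natural limit. On a fixed subdivision of a cactus, minimality is decidable in polynomial time, whereas every other graph has a subdivision on which it is coNP-complete. The same dichotomy holds for fragments (Theorem~5). Finally, minimality is coNP-complete on a single cycle whose length is allowed to grow (Theorem~6). The hardness results of \cite{JMV98,K08} concern the choice of a coordinate order; here all symbol positions are given.

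\section{Notation and terminology}

We mostly follow \cite{FGL12,F14}. All spaces are finite-dimensional over a fixed finite field $\F$, and all realizations are linear and normal. Graphs are finite and connected. They may have parallel edges, but no loops.

A \emph{realization} $\RR$ on a graph $G$ has a symbol space $\A_v$, possibly trivial, at each vertex $v$, a state space $\SSS_e$ on each edge $e$, and constraint codes $\CC_v\subseteq\A_v\times\prod_{e\ni v}\SSS_e$. A \emph{trajectory} is an assignment of symbols and states that satisfies all constraints. The trajectories form the \emph{behavior} $\Bf$, whose projection on $\A=\prod_v\A_v$ is the code $\CC$ that $\RR$ realizes. We write $\CC_{|X}$ for the projection of a code on a set $X$ of positions, and $\CC_{:X}$ for its cross-section, the subcode supported on $X$. A constraint code is \emph{trim} if it projects onto each of its state spaces, and \emph{proper} if its cross-section on each is trivial.

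The \emph{profile} of $\RR$ is $(\dim\SSS_e)_e$. Profiles are compared componentwise, and $\RR$ is \emph{minimal} if no realization of $\CC$ on $G$ has a strictly smaller profile. It is \emph{observable} if each codeword has just one trajectory, and \emph{state-trim} if every state lies on a trajectory. Repeated trimming makes any realization observable and state-trim without increasing its profile \cite[Thm.~6]{FGL12}.

Suppose that words $g_i\in\A$ are supported on paths $J_i$ of $G$. Their \emph{product realization} copies the coefficient of $g_i$ along $J_i$. It realizes the code generated by the $g_i$, and $\dim\SSS_e$ is the number of paths $J_i$ that contain $e$. An \emph{arc} of a cycle is a path in it, possibly a single vertex.

A \emph{theta} consists of two vertices, its \emph{hubs}, joined by three internally disjoint paths. A \emph{cactus} is a graph that contains no theta; equivalently, each of its blocks is a bridge or a cycle.

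In statements about complexity, codes are given by generator matrices, and the dimensions of all spaces count toward the input size.

\subsection{Fragments}

A \emph{fragment} is a connected subgraph $H$ of $G$, not necessarily induced. Its \emph{ports} are those of its vertices that lie on an edge outside $H$. Its \emph{shape} $H^*$ is obtained by adding a marked vertex $*$ and joining it to each port; if there is no port, then $H^*=H$.

An \emph{$H$-replacement} of $\RR$ is a realization of $\CC$ that differs from $\RR$ only in the constraint codes and state spaces belonging to $H$. A vector $d=(d_e)_{e\in H}$ is \emph{attainable} if some $H$-replacement has state dimensions at most $d_e$ on $H$. We call $\RR$ \emph{$H$-reducible} if some $H$-replacement has a strictly smaller profile, and \emph{locally reducible} if this is so for a single edge $H$. For an interval of a trellis, these are the strict reductions of \cite{GLF13}. For $H=G$, irreducibility is minimality. Reducibility is in NP, since Gaussian elimination verifies a proposed replacement.

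For a vertex $v$ of $H$, put
\[
V_v=\A_v\times\prod_{e\ni v,\ e\notin H}\SSS_e,\qquad V=\prod_{v\in H}V_v .
\]
An outside edge with both ends in $H$ contributes two factors to $V$. The fragment is itself a realization on $H$, with symbol spaces $V_v$, of a code $F\subseteq V$.

The rest of $\RR$ defines a code $\EE\subseteq\A\times V$. A pair $(a,x)$ lies in $\EE$ if $a$ and $x$ have the same symbols on $H$, and some assignment of states to the edges outside $H$ agrees with $x$ and, together with $a$, satisfies all constraints outside $H$. Define
\[
P=\EE_{|V},\qquad Q=\EE_{:V},\qquad D=(F\cap P)+Q .
\]
Then $Q\subseteq D\subseteq P$, and $V_v\subseteq P$ whenever $v$ is not a port. The spaces $Q$ and $V/P$ measure the unobservability and uncontrollability of the rest of $\RR$, as seen from $H$.

The next lemma is an instance of the fundamental theorem for subdirect products \cite{F14}.

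\head{Lemma 1} A realization on $H$ of a code $F'\subseteq V$ gives an $H$-replacement if and only if $(F'\cap P)+Q=D$.

\pf The new code is $\CC'=\{a:(a,x)\in\EE\text{ for some }x\in F'\}$. The relation $\EE$ induces an isomorphism $P/Q\to\EE_{|\A}/\EE_{:\A}$. It carries $((F'\cap P)+Q)/Q$ onto $\CC'/\EE_{:\A}$, and $D/Q$ onto $\CC/\EE_{:\A}$. \qed

\section{Local reducibility}

We need two tools. The first is a version of the Koetter--Vardy factorization theorem \cite{KV02,KV03} (see also \cite{CB15}), which we prove in the form that we will use. A \emph{span} of a trajectory on a cycle is an arc, or the whole cycle, off which all its symbols and states vanish.

\head{Lemma 2} The behavior of a realization on a cycle has a basis $\{b_i\}$, with spans $J_i$, such that for each edge $e$ the states $b_i(e)$ with $e\in J_i$ are linearly independent.

\pf Define the length of a trajectory as the least number of edges in a span. Take a basis of least total length, with shortest spans $J_i$. By exchange, a trajectory of length less than $\ell$ is a combination of basis elements of length less than $\ell$.

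Suppose that $b=\sum_{i\in I}\alpha_ib_i$ has $b(e)=0$, where $I\neq\emptyset$, and $\alpha_i\neq0$ and $e\in J_i$ for $i\in I$. Let $\ell$ be the greatest length of these $b_i$. It suffices to write $b$ as a sum of trajectories of length less than $\ell$, which is a contradiction.

If one of these spans is the whole cycle, then $b$ itself has length less than $\ell$. Otherwise, deleting $e=uv$ splits each $J_i$ into an arc ending at $u$ and an arc ending at $v$. Restrict each $b_i$ to these arcs, and form the corresponding combinations $b^u$ and $b^v$. The restrictions that make up $b^u$ satisfy every constraint except possibly that at $u$, where $b^u$ agrees with $b$. Hence $b^u$ is a trajectory, and so is $b^v$. The arcs on each side are nested, so both have length less than $\ell$, and $b=b^u+b^v$. \qed

The second is Rado's theorem \cite{R42}: subspaces $W_1,\dots,W_r$ have linearly independent representatives if and only if $\dim\sum_{i\in I}W_i\geq|I|$ for all $I$. We will have to meet two such requirements with the same vectors. As in simultaneous matrix completion \cite{HKM05}, we fix one vector at a time.

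\head{Lemma 3} Let $\phi$ and $\delta$ be linear maps on $\sum_iW_i$, and let $I\subseteq\{1,\dots,r\}$. Suppose that some choice of $g_i\in W_i$ makes all $\phi(g_i)$ independent, and some choice of $g_i'\in W_i$ makes the $\delta(g_i')$, $i\in I$, independent. Then one choice does both.

\pf For $i\notin I$, put $g_i'=g_i$. Treat the indices $i\in I$ in turn. With all other vectors fixed, the values of $g_i$ that destroy the first property form a proper subspace of $W_i$. So do the values of $g_i'$ that destroy the second. No vector space, even over $\F_2$, is a union of two proper subspaces, so $g_i$ and $g_i'$ can be given a common value. \qed

\subsection{Chains}

A \emph{chain} is a fragment $H$ that is a path $v_1\cdots v_t$, $t\geq2$, none of whose inner vertices is a port. Examples are an interval of a tail-biting trellis and a single edge of any graph.

Close $H$ to a cycle by a new edge $e_0=v_tv_1$. For a set $\cJ$ of arcs of this cycle, let $D_\cJ=\sum_{J\in\cJ}D_{:J}$. Define $\delta:V\to V/P$ by $\delta(x)=x_1+P$, where $x_i$ denotes the component of $x$ in $V_{v_i}$.

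\head{Theorem 1 (reduction along a chain)} A vector $d$ is attainable on a chain $H$ if and only if there are integers $\nu_J\geq0$, one for each arc $J$, such that
\begin{align}
\sum_J\nu_J=\dim D/Q,\quad \sum_{J\ni e}\nu_J&\leq d_e\quad(e\in H),\label{e1}\\
\sum_{J\in\cJ}\nu_J&\leq\dim\,(D_\cJ+Q)/Q\label{e2}
\end{align}
for every set $\cJ$ of arcs, and
\begin{equation}
\sum_{J\in\cJ}\nu_J\leq\dim\delta(D_\cJ)\label{e3}
\end{equation}
for every set $\cJ$ of arcs that all contain $e_0$.

\pf List each arc $J$ exactly $\nu_J$ times. By Rado's theorem and Lemma~3, the system is solvable if and only if there are arcs $J_i$ and words $g_i\in D_{:J_i}$ such that:
\begin{itemize}
\item[(a)] the $g_i$ form a basis of $D$ modulo $Q$;
\item[(b)] the $\delta(g_i)$ with $e_0\in J_i$ are linearly independent;
\item[(c)] each edge $e$ of $H$ lies in at most $d_e$ of the $J_i$.
\end{itemize}

Suppose that $d$ is attained by a realization on $H$ of a code $F'$. Put a state $s\in V/P$ on $e_0$. Add the equation $s=x_1+P$ to the constraint at $v_1$, and $s=-x_t+P$ to the constraint at $v_t$. The inner vertices are not ports, so $x\equiv x_1+x_t$ modulo $P$. The resulting tail-biting trellis therefore realizes $F'\cap P$, and a trajectory with word $g$ has state $\delta(g)$ on $e_0$.

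Apply Lemma~2, let $g_i$ be the word of $b_i$, and replace each span that is the whole cycle by the arc $H$. Then (b) and (c) hold. The $g_i$ generate $F'\cap P$, so by Lemma~1 they lie in $D$ and generate it modulo $Q$. Discarding some of them gives (a).

Conversely, assume (a)--(c). If $e_0\in J_i$, then deleting $e_0$ splits $J_i$ into two paths of $H$. Split $g_i=l_i+r_i$ accordingly, with $l_i$ on the path that contains $v_1$. Let $F'$ be generated by these pieces and the unsplit $g_i$. By (c), their product realization on $H$ has profile at most $d$.

Every word of $F'$ has the form $g+\sum\alpha_il_i$, with $g$ a combination of the $g_i$. Since $g\in P$ and $l_i+P=\delta(g_i)$, condition (b) shows that this word lies in $P$ only if all $\alpha_i$ vanish. Thus $F'\cap P$ is generated by the $g_i$. By (a) and Lemma~1, we have an $H$-replacement. \qed

\subsection{A single edge}

For one edge $e=uv$, the inequalities can be solved. Write $\underline D=D_{:u}\times D_{:v}$ and $\overline D=D_{|u}\times D_{|v}$.

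\head{Theorem 2 (local state space theorem)} In any realization on any graph, the least dimension of $\SSS_e$ that can be reached by replacing $\CC_u$, $\SSS_e$ and $\CC_v$ is
\[
\mu_e=\max\Big\{0,\ \dim\frac{D}{\underline D+Q}-\dim\frac{\overline D+P}{P}\Big\}.
\]
Hence a realization is locally irreducible if and only if $\dim\SSS_e=\mu_e$ for every edge $e$.

\pf Call the two dimensions in the formula $\alpha$ and $\beta$. Since $D_{|u}+D=\overline D$ and $D\subseteq P$, we have $\beta=\dim\delta(D)$. There are four arcs: $u$, $v$, $e$ and $e_0$. Inequality \eqref{e2} gives $\nu_u+\nu_v\leq\dim D/Q-\alpha$, and \eqref{e3} reads $\nu_{e_0}\leq\beta$. Thus $\nu_e\geq\mu_e$ by \eqref{e1}.

For equality, take $\nu_u=\dim\,(D_{:u}+Q)/Q$, $\nu_v=\dim\,(\underline D+Q)/(D_{:u}+Q)$, $\nu_{e_0}=\min\{\alpha,\beta\}$ and $\nu_e=\mu_e$. Then \eqref{e2} holds for the subsets of $\{u,v\}$, and every other $\cJ$ has $D_\cJ=D$. \qed

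If $e$ is a bridge, then $\EE$ is a direct product over its two sides, so $Q\subseteq\underline D$ and $\overline D\subseteq P$. The isomorphism in the proof of Lemma~1 then gives $\mu_e=\dim D/\underline D=\dim\CC_{|\PP}/\CC_{:\PP}$, where $\PP$ is one side of $e$. This is the value in the State Space Theorem \cite{F01} and in \cite[Thm.~3]{FGL12}.

\head{Example 1} On a triangle $uvw$, let $\CC$ consist of the words $a_u=(x,y)$, $a_v=x$, $a_w=y$, with $x,y\in\F$. Take the states $s_{uv}=y$, $s_{uw}=(x,y)$, $s_{vw}=x-y$, and let each constraint code consist of the local values that occur. This realization passes the four tests of \cite{FGL12}.

At the edge $uw$ we have $P=V$, and $D$ is the three-dimensional space defined by $a_w=y$ and $s_{uv}+s_{vw}=x$. The spaces $Q$ and $\underline D$ are distinct lines, so $\mu_{uw}=1$. Indeed, we may keep $\CC_v$ and use $s_{uv}=x$, $s_{uw}=y$, $s_{vw}=0$. \qed

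\head{Example 2} For the same code, take $s_{uv}=y$, $s_{uw}=x$, $s_{vw}=(x,y)$. At $vw$ we have $P=V$ and $Q=\underline D=0$, so $\mu_{vw}=2$. The two edges at $u$ cannot be reduced, by the cut-set bound \cite{F01}. The realization is thus locally irreducible, with profile $(1,1,2)$. It is not minimal, since $(1,1,0)$ is also a profile of $\CC$. \qed

\section{Minimality on cacti}

Example~2 shows that on a cycle the edges cannot be treated separately. Different blocks, however, can be. This extends the treatment of tree edges and leaf fragments in \cite{K09,F14}.

\head{Lemma 4} Let $G=G_1\cup G_2$, where $G_1$ and $G_2$ share only the vertex $v$. Let $\RR_i$ realize $\CC$ on $G_i$, with the symbols of the other subgraph moved to $v$. Then some realization of $\CC$ on $G$ has the state spaces of $\RR_1$ and $\RR_2$, and their constraint codes except at $v$.

\pf Write $\A=\A_1\times\A_v\times\A_2$. The constraints of $\RR_i$ away from $v$ define a relation $\EE_i$ between $a_i\in\A_i$ and the tuple $s_i$ of states at $v$. Since $\RR_i$ realizes $\CC$, we have $\CC_{|\A_i}\subseteq(\EE_i)_{|\A_i}$ and $(\EE_i)_{:\A_i}\subseteq\CC_{:\A_i}$.

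Let $\CC_v$ consist of all $(s_1,a_v,s_2)$ for which some $(a_1,a_v,a_2)\in\CC$ has $(a_i,s_i)\in\EE_i$ for $i=1,2$. By the first inclusion, every codeword is realized. Any realized word differs from a codeword by an element of $(\EE_1)_{:\A_1}\times(\EE_2)_{:\A_2}$, so by the second inclusion it is a codeword. \qed

If the edges of a block $K$ are deleted from $G$, each remaining component contains exactly one vertex of $K$. Moving the symbols of each component to that vertex turns $\CC$ into a code $\CC^K$ on $K$.

\head{Theorem 3 (minimality on a cactus)} A code $\CC$ on a cactus has a realization with profile at most $d$ if and only if:
\begin{enumerate}
\item every bridge $e$ has $d_e\geq\dim\CC_{|\PP}/\CC_{:\PP}$, where $\PP$ is one side of $e$;
\item for every cycle $K$, there are integers $\nu_J\geq0$, indexed by the arcs of $K$, that satisfy \eqref{e1} and \eqref{e2} with $D=\CC^K$, $Q=0$, and $e$ ranging over all edges of $K$.
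\end{enumerate}
A realization is minimal if and only if its profile is a minimal solution of these conditions. For each fixed bound $\ell$ on the cycle lengths, minimality can be decided in polynomial time, and a minimal realization with profile below that of a given realization can be found in polynomial time.

\pf A realization on $G$ gives a realization of $\CC^K$ on each block $K$, by contracting each component to a single constraint. Conversely, realizations on the blocks can be joined one at a time by Lemma~4. So we need only consider one block.

For a bridge, condition 1 is the State Space Theorem. On a cycle, Lemma~2 and the product construction give the following.
\begin{itemize}
\item[$(\dagger)$] A profile at most $d$ occurs if and only if the code has a basis supported on arcs, at most $d_e$ of which contain any edge $e$.
\end{itemize}
Here we discard dependent words, and delete one edge from any span that is the whole cycle. Rado's theorem converts $(\dagger)$ into condition 2.

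A cycle has at most $\ell^2$ arcs. It therefore suffices to compute $2^{\ell^2}$ ranks and to try $(1+\dim\CC)^{\ell^2}$ vectors $\nu$ for each cycle. Lowering one coordinate of $d$ at a time tests minimality and leads to a minimal solution. The bases in $(\dagger)$ can then be found by matroid intersection \cite{S03}, and Lemma~4 requires only linear algebra. \qed

The same argument applies to a fragment, however complicated the rest of the graph may be.

\head{Theorem 4 (fragments of cactus shape)} For each fixed $\ell$, attainability and $H$-reducibility are decidable in polynomial time for all fragments $H$ whose shape is a cactus with cycles of length at most $\ell$.

\pf Since $H$ is connected, all edges at $*$ lie in one block of $H^*$, so there are at most two ports. If there are two, this block is a cycle; let $H_0$ be the path left by deleting $*$ from it. Otherwise let $H_0$ be a single vertex, the port if there is one.

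Delete the edges of $H_0$ from $H$. Each remaining component meets the rest of $G$ only in one vertex of $H_0$, so its blocks are blocks of $G$. Contract these components to obtain a realization $\RR_0$, in which $H_0$ is a chain or a vertex.

Now $d$ is attainable if and only if its restriction to $H_0$ is attainable in $\RR_0$, and each contracted block satisfies its condition in Theorem~3. Necessity follows by contraction. Sufficiency follows by attaching the blocks with Lemma~4, which alters constraints only at vertices of $H$. The conditions of Theorems~1 and~3 are checked by enumeration, as before. \qed

\section{Hardness of minimality}

\subsection{Graphs that contain a theta}

We start from a problem in linear algebra. Let $T$ be an operator on a space $W$ of dimension $n$, and let $N\subseteq W$ have codimension $m$.

\head{Lemma 5} It is NP-hard to decide whether $N$ has a $T$-invariant complement, even if a complement $L_0$ with $\dim(L_0+TL_0)=m+1$ is supplied.

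\pf We reduce from exact cover of a set $U$ by some of the triples $U_1,\dots,U_p$ \cite{GJ79}. Let $b$ be least such that there are $p$ distinct monic irreducible polynomials $f_1,\dots,f_p$ of degree $3b$. Since $b=O(\log p)$, exhaustive search finds them in polynomial time.

Put $m=b|U|$, $f_0=z^{m+1}$, $W_j=\F[z]/(f_j)$ and $W=\bigoplus_{j=0}^pW_j$. Let $T$ be multiplication by $z$. Define $\rho:W\to(\F^b)^U$ as follows. For $j\geq1$, it maps $W_j$ isomorphically onto the words supported on $U_j$. On $W_0$, it maps $1,\dots,z^{m-1}$ to a basis and $z^m$ to zero. Take $N=\ker\rho$ and $L_0=\langle1,\dots,z^{m-1}\rangle\subset W_0$.

The $f_j$ are coprime, so an invariant subspace is a direct sum of invariant subspaces of the $W_j$. For $j\geq1$ these are $0$ and $W_j$. A nonzero invariant subspace of $W_0$ contains $z^m\in N$. The invariant complements of $N$ are therefore the sums of spaces $W_j$, $j\geq1$, on which $\rho$ is bijective. These correspond to the exact covers. \qed

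Let $\Theta$ be the graph of Fig.~\ref{F-theta}, with three \emph{legs} $h\,p_i\,q_i\,h'$. We regard $W^3$ as the space of linear functionals of a \emph{message} $\xi$. Each subspace $X\subseteq W^3$ then defines a variable $\xi|_X$ of dimension $\dim X$.

\begin{figure}[h]
\setlength{\unitlength}{5pt}
\centering
\begin{picture}(38,15)(-1,0)
\put(2,7){\circle*{1}}\put(34,7){\circle*{1}}
\multiput(12,2)(0,5){3}{\circle*{1}}
\multiput(24,2)(0,5){3}{\circle*{1}}
\put(2,7){\line(1,0){32}}
\put(12,2){\line(1,0){12}}\put(12,12){\line(1,0){12}}
\put(2,7){\line(2,1){10}}\put(2,7){\line(2,-1){10}}
\put(34,7){\line(-2,1){10}}\put(34,7){\line(-2,-1){10}}
\put(-0.5,6.5){$h$}\put(35.2,6.5){$h'$}
\put(11.3,13.3){$p_1$}\put(23.2,13.3){$q_1$}
\put(11.3,8.3){$p_2$}\put(23.2,8.3){$q_2$}
\put(11.6,3.3){$p_3$}\put(22.8,3.3){$q_3$}
\end{picture}
\caption{The graph $\Theta$, with symbols omitted.}
\label{F-theta}
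\end{figure}

Put $\kappa(x,y,z)=z-x-T(y-x)$ and $\Delta=\{(x,x,x):x\in W\}\subseteq\ker\kappa$. Let $\CC$ be the code with symbols $a_v=\xi|_{B_v}$, where $B_h=W^3$, $B_{h'}=0$, and
\[
\begin{array}{c|cc}
i&B_{p_i}&B_{q_i}\\\hline
1&\ker\kappa&\Delta\\
2&N\times W\times0&W\times0\times0\\
3&0\times W\times N&0\times0\times W
\end{array}
\]
The three flags $B_{q_i}\subset B_{p_i}+B_{q_i}$ encode $T$ in the manner familiar from representations of the quiver $\tilde E_6$ \cite{DR76}.

For a complement $L$ of $N$, define a realization $\RR_L$ with states $\xi|_{X_e}$, where $X_e$ is given by
\[
\begin{array}{c|ccc}
i&hp_i&p_iq_i&q_ih'\\\hline
1&L^3+\ker\kappa&L^3+\Delta&L^3\\
2&N\times N\times0&N\times L\times0&L\times L\times0\\
3&0\times N\times N&0\times L\times N&0\times L\times L
\end{array}
\]
Each constraint code consists of the local values produced by some message. Since $\kappa(L^3)=L+TL$, the profile is
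\begin{equation}\label{e4}
\begin{array}{ll}
(2n+\dim(L+TL),\ n+2m,\ 3m)&\text{on leg 1},\\
(2n-2m,\ n,\ 2m)&\text{on legs 2, 3}.
\end{array}
\end{equation}

\head{Lemma 6} Each $\RR_L$ realizes $\CC$. The realization $\RR_{L_0}$ is nonminimal if and only if $N$ has a $T$-invariant complement.

\pf Every message gives a trajectory of $\RR_L$. For the first claim, it remains to show that a trajectory with $a_h=0$ is zero. The states at $h$ vanish. Along leg 1, each $X_e$ contains all later subspaces, so the whole leg vanishes, and with it all states at $h'$. On leg 2, the middle state vanishes on $N\times0\times0$ by the constraint at $p_2$, and on $0\times L\times0$ by the constraint at $q_2$. It is therefore zero. Each of $B_{p_2}$ and $B_{q_2}$ lies in the sum of the two adjacent $X_e$, so these symbols vanish too. Leg 3 is symmetric.

If $L$ is an invariant complement, then $\RR_L$ is strictly smaller than $\RR_{L_0}$ by \eqref{e4}.

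Conversely, take any realization strictly smaller than $\RR_{L_0}$. We may assume that it is observable and state-trim. Each message then has a unique trajectory, and each state is $\xi|_{X_e}$ for some subspace $X_e\subseteq W^3$ with $\dim X_e=\dim\SSS_e$. Denote the subspaces on $hp_i$, $p_iq_i$, $q_ih'$ by $Y_i$, $M_i$, $Z_i$.

\emph{Step 1: the ends of legs 2 and 3.} Let $i\in\{2,3\}$ and $B_i=B_{p_i}+B_{q_i}$, so $\dim B_i=2n$. Suppose that a trajectory has both end states of leg $i$ equal to zero. Setting everything off this leg to zero gives a trajectory with $a_h=0$, so the symbols on the leg vanish. Hence $B_i\subseteq Y_i+Z_i$. By \eqref{e4},
\begin{equation}\label{e5}
B_i=Y_i\oplus Z_i,\quad\dim Y_i=2n-2m,\quad\dim Z_i=2m .
\end{equation}
In particular, every pair of end states occurs on a trajectory. Any configuration of the leg that satisfies the constraints at $p_i$ and $q_i$ therefore extends to a trajectory: substitute it into one with the same end states.

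\emph{Step 2: their middle edges.} Let $\xi$ vanish on $M_i$. In its configuration of leg $i$, set the symbol at $q_i$ and the state on $q_ih'$ to zero. Both constraints still hold. By Step 1, some message agrees with $\xi$ on $Y_i+B_{p_i}$ and vanishes on $Z_i+B_{q_i}$. Hence $M_i$ contains the intersection of these two spaces. Their sum is $B_i$, and $\dim B_{p_i}=2n-m$, so
\begin{align}
n\geq\dim M_i&\geq\dim(Y_i+B_{p_i})+\dim(Z_i+B_{q_i})-2n\notag\\
&\geq n+m-\dim(Z_i\cap B_{q_i}).\label{e6}
\end{align}
Thus $\dim(Z_i\cap B_{q_i})\geq m$. Equality forces $\dim M_i=n$ and $Y_i\subseteq B_{p_i}$.

\emph{Step 3: leg 1.} Take a trajectory with zero state on an edge $e$ of leg 1. Set to zero $a_h$ and all variables of leg 1 between $h$ and $e$. On legs 2 and 3, use Step 1 to substitute configurations with zero state at $h$ and unchanged state at $h'$. The result is a trajectory with $a_h=0$, so it is zero. All unchanged variables were therefore zero, which gives
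\begin{equation}\label{e7}
Z_1\supseteq Z_2+Z_3,\quad M_1\supseteq Z_1+\Delta,\quad Y_1\supseteq Z_1+\ker\kappa .
\end{equation}

\emph{Step 4: the invariant complement.} Since $\dim Z_1\leq3m$, we have $\dim(Z_2\cap Z_3)\geq m$ by \eqref{e5} and \eqref{e7}. The subspaces $Z_2\cap B_{q_2}$, $Z_2\cap Z_3$ and $Z_3\cap B_{q_3}$ of $Z_1$ lie in the three factors of $W^3$, and each has dimension at least $m$. So each has dimension exactly $m$, and $Z_1=L_1\times L_2\times L_3$ with $\dim L_j=m$.

Next, $\dim(Z_1+\Delta)\leq\dim M_1\leq n+2m$ gives $\dim(Z_1\cap\Delta)\geq m$. Hence the $L_j$ are a single subspace $L$, and $\dim M_1=n+2m$. By the equality case of \eqref{e6}, $Y_2\subseteq N\times W\times0$. Taking first coordinates in \eqref{e5} gives $N+L=W$, so $L$ is a complement of $N$.

Every edge other than $hp_1$ has now been shown to have the same dimension as in $\RR_{L_0}$. Thus $\dim Y_1\leq2n+m$. By \eqref{e7}, $\dim Y_1\geq2n+\dim(L+TL)$, so $TL\subseteq L$. \qed

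\head{Theorem 5 (theta implies hardness)}
\begin{enumerate}
\item Minimality is coNP-complete on every fixed graph that contains a theta whose three paths each have at least three edges.
\item $H$-reducibility is NP-complete for every fixed shape $H^*$ that contains a theta whose three paths each have at least four edges.
\end{enumerate}

\pf For $\Theta$ itself, part 1 follows from Lemmas~5 and~6. In general, place $p_i$ and $q_i$ in order on the $i$th path. Give its other inner vertices no symbols and an equality constraint. Make all spaces off the theta trivial. A strictly smaller realization on the large graph gives a strictly smaller one on $\Theta$: delete the trivial part, and in each subdivided edge contract all edges but one of least dimension. The converse follows by subdividing $\RR_L$.

For part 2, take $G=H^*$ and use the same construction. We must check that passing from $\RR_{L_0}$ to $\RR_L$ leaves the constraint and state spaces at $*$ unchanged. This is clear if $*$ is absent or off the theta. If $*$ is an inner vertex of a path, use that path as leg 3, and choose $p_3,q_3\neq*$. The dimensions on leg 3 do not depend on $L$, so the same equality constraint serves at $*$.

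If $*$ is a hub, let it be $h$. Give the first edge of each path the subspace $W^3$, give its other end no symbol, and build the leg on the rest of the path. Nothing at $*$ then depends on $L$. The three first edges lie outside $H$, so any $H$-reduction shrinks some other edge, and contracting these three returns us to part 1. \qed

A subdivision of a cactus is a cactus, and any other graph contains a theta. Theorems~3--5 thus give the dichotomy: \emph{unless P = NP, the problem is solvable in polynomial time on each subdivision of a given graph or shape if and only if that graph or shape is a cactus.}

\subsection{Long tail-biting trellises}

We now show that Theorem~3 also needs its bound on the cycle length. The hard codes are direct sums of repetition codes. For such codes, $(\dagger)$ turns the minimization of the largest state space into the problem of embedding a hypergraph in a cycle with least congestion, whose NP-completeness is due to Ganley and Cohoon \cite{GC97}. To treat minimality we must also supply a trellis to be tested, so we give a direct reduction.

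\head{Theorem 6} For tail-biting trellises with all $\A_v=\F$, minimality is coNP-complete. It is NP-complete to decide whether a code, in a given coordinate order, has a tail-biting trellis with all state dimensions at most a given bound.

\pf We reduce from 3-SAT, with three distinct literals in each clause \cite{GJ79}.

\emph{A covering problem.} Make one \emph{cell} for each occurrence of a literal in a clause. Arrange the cells in a row, grouped by literal, with a separator cell after each group. Introduce \emph{letters} $1,\dots,r$ as follows. Each variable has one letter, admitted in the cells of its two literals. Each clause has two letters, admitted in its three cells. Each separator has one letter, admitted only there. A \emph{run} of a letter is a maximal set of consecutive cells that admit it.

The formula is satisfiable if and only if the cells can be covered with at most one run of each letter. Indeed, given a satisfying assignment, the variable letters cover the true literals and the clause letters cover the false ones. Conversely, each clause must have a cell covered by a variable letter, and such a letter covers only one of its two literals.

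\emph{The code.} Let $\Omega$ be the word $12\cdots r$. For a cell $\gamma$, let $\Omega_\gamma$ be its subword of letters \emph{not} admitted in $\gamma$. Each $\Omega_\gamma$ is nonempty, and each letter appears in some $\Omega_\gamma$. With one further letter $0$, label the vertices of a cycle by the word
\[
0\ \Omega^{r+2}\ 0\ \prod_\gamma\Omega_\gamma^{r+2},
\]
where the cells are taken in order. Let $\CC$ consist of the vectors that are constant on the positions of each letter. Its dimension is $k=r+1$.

A \emph{gap} of a letter is the set of edges between two cyclically consecutive occurrences of it. If one gap is selected for each letter, let $f(e)$ count the selected gaps that contain $e$. The product realization on the complementary arcs has profile $k-f$.

Every profile of $\CC$ is at least some such $k-f$. To see this, take a basis as in $(\dagger)$. A nonzero term in its determinant matches each basis word to a letter on which it is nonzero. The arc of that word contains all occurrences of the letter, so the edges that it omits lie in one gap.

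\emph{The trellis to be tested.} The letter $0$ has two gaps: $\Gamma$, through $\Omega^{r+2}$, and $\Gamma'$, through the cells. Select $\Gamma'$. For each letter $i\geq1$, select the gap between its $i$th and $(i+1)$st occurrences in $\Omega^{r+2}$. These $r$ gaps are disjoint. Their union $\Lambda\subset\Gamma$ has $r^2$ edges and omits the first and last edges of $\Gamma$. The resulting trellis $\RR$ has profile $k-f_0$, where $f_0$ is the indicator of $\Gamma'\cup\Lambda$.

Suppose that the formula is satisfiable. Select $\Gamma$ for the letter $0$. For each run in a cover, select the gap of its letter that passes through that run, and select any remaining gaps arbitrarily. Every edge of $\Gamma'$ touches a position of some cell, so $f\geq1$ everywhere. Thus $\CC$ has a trellis with all state dimensions at most $k-1$. Any such trellis is strictly smaller than $\RR$.

Finally, suppose that $\RR$ is not minimal, so that some selection has $f\geq f_0$ and $f\neq f_0$. A gap of a letter $i\geq1$ has at most $r$ edges in $\Lambda$, with equality only if it is contained in $\Lambda$. If $\Gamma'$ were selected, then the other $r$ gaps would have to partition $\Lambda$, giving $f=f_0$. Hence $\Gamma$ is selected, and the other gaps cover $\Gamma'$.

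Let $\Omega_\gamma$ have $j\leq r$ letters. The subword $\Omega_\gamma^{r+2}$ has $j(r+2)-1>j^2$ inner edges, and a gap of one of these $j$ letters contains at most $j$ of them. So the selected gap of some letter admitted in $\gamma$ passes through this subword. A gap passes through at most one run of its letter. These runs therefore cover all cells, and the formula is satisfiable.

Thus satisfiability, the existence of a trellis with state dimensions at most $k-1$, and nonminimality of $\RR$ are equivalent. A basis as in $(\dagger)$ is a certificate for the second problem. \qed

\subsection{The remaining graphs}

Local reducibility now has an exact and efficient test on every graph. For minimality, Theorems~5 and~6 rule out any efficiently checkable general substitute for trimness and properness unless P = NP, and even short certificates of minimality unless NP = coNP.

Our classification is complete only up to subdivision. It does not cover an individual graph that contains thetas, but only thetas with a short path. The complete graph on four vertices and a cycle with one chord are examples, and we do not know the complexity of minimality on either.

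\begin{thebibliography}{99}

\bibitem{CB15}
D.~Conti and N.~Boston, ``On the algebraic structure of linear tail-biting trellises,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.

\bibitem{DR76}
V.~Dlab and C.~M. Ringel, \emph{Indecomposable Representations of Graphs and Algebras}, Mem. Amer. Math. Soc., no.~173, 1976.

\bibitem{F01}
G.~D. Forney, Jr., ``Codes on graphs: Normal realizations,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, pp.~520--548, 2001.

\bibitem{F14}
G.~D. Forney, Jr., ``Codes on graphs: Fundamentals,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014; arXiv:1306.6264.

\bibitem{FGL12}
G.~D. Forney, Jr. and H.~Gluesing-Luerssen, ``Observability, controllability and local reducibility of linear codes on graphs,'' arXiv:1202.0534, 2012.

\bibitem{FGL13}
G.~D. Forney, Jr. and H.~Gluesing-Luerssen, ``Codes on graphs: Observability, controllability and local reducibility,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013; arXiv:1203.3115.

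\bibitem{GC97}
J.~L. Ganley and J.~P. Cohoon, ``Minimum-congestion hypergraph embedding in a cycle,'' \emph{IEEE Trans. Comput.}, vol.~46, 1997.

\bibitem{GJ79}
M.~R. Garey and D.~S. Johnson, \emph{Computers and Intractability}. Freeman, 1979.

\bibitem{GLF12}
H.~Gluesing-Luerssen and G.~D. Forney, Jr., ``Reducing complexity of tail-biting trellises,'' arXiv:1202.1336, 2012.

\bibitem{GLF13}
H.~Gluesing-Luerssen and G.~D. Forney, Jr., ``Local irreducibility of tail-biting trellises,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013; arXiv:1212.3621.

\bibitem{HKM05}
N.~J.~A. Harvey, D.~R. Karger and K.~Murota, ``Deterministic network coding by matrix completion,'' in \emph{Proc. ACM-SIAM Symp. Discrete Algorithms}, 2005.

\bibitem{JMV98}
K.~Jain, I.~M\u{a}ndoiu and V.~V. Vazirani, ``The `art of trellis decoding' is computationally hard---for large fields,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, 1998.

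\bibitem{K08}
N.~Kashyap, ``Matroid pathwidth and code trellis complexity,'' \emph{SIAM J. Discrete Math.}, vol.~22, 2008; arXiv:0705.1384.

\bibitem{K09}
N.~Kashyap, ``On minimal tree realizations of linear codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, pp.~3501--3519, 2009.

\bibitem{KV02}
R.~Koetter and A.~Vardy, ``On the theory of linear trellises,'' in \emph{Information, Coding and Mathematics}. Kluwer, 2002.

\bibitem{KV03}
R.~Koetter and A.~Vardy, ``The structure of tail-biting trellises: Minimality and basic principles,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, pp.~2081--2105, 2003.

\bibitem{R42}
R.~Rado, ``A theorem on independence relations,'' \emph{Quart. J. Math.}, vol.~13, pp.~83--89, 1942.

\bibitem{S03}
A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003, ch.~41.

\end{thebibliography}

\end{document}
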